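# The Curie–Weiss and Curie–Weiss–Potts Models Have the Largest Metastable Barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the complete graph is the extreme case of metastability at fixed temperature. Consider $N$ spins with pair interactions of arbitrary signs and with arbitrary external fields, on any graph. If the matrix of interaction strengths has bounded row sums and spectral radius at most $b$, then the relaxation time of the Glauber dynamics is at most $\exp\{N\Gamma(b)+O(\sqrt{N\log N})\}$, where $\Gamma(b)$ is the free energy barrier of the Curie–Weiss model. The constant $\Gamma(b)$ is optimal for every $b$. For the zero-field Potts model on arbitrary graphs of diverging degree, we identify the exponential rate of the relaxation time with the depth of the mean-field energy landscape. For every $q\ge3$ and every temperature, this rate is at most the Curie–Weiss–Potts barrier computed by Lee, with equality on regular expanders.

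## 1. Introduction

Metastability at fixed temperature is best understood on the complete graph, where the empirical magnetization is a Markov chain in a finite-dimensional potential. Most other graphs admit no such reduction. In this article we ask what the complete graph tells us about them, and we prove that it gives the sharp upper bound.

### *The Curie–Weiss and Curie–Weiss–Potts models*

The Curie–Weiss model with coupling $b/N$ mixes rapidly for $b<1$. For $b>1$ its relaxation time is $e^{N\Gamma(b)+o(N)}$, where $\Gamma(b)$ is the barrier between the two phases [13, 21]. For $q\ge3$ spins, fast mixing holds below a spinodal point $\beta_1$ [12]. The landscape beyond $\beta_1$ was determined in [19] for $q=3$ and by Lee [20] for all $q$. Lee found a critical value $\beta_3$ at which the lowest gate between ordered phases changes from a saddle leading to disorder to a saddle shared by two spins. Kim and Lee [18] derived the sharp mixing time from this landscape.

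### *Beyond the complete graph*

Bounds valid on all graphs are sharp mainly at high temperature. Examples are Dobrushin's condition in its spectral form [15] and the tree threshold for the Ising model [23]. The cutwidth bound [2] holds at all temperatures but ignores entropy.

At low temperature, precise results concern particular families. Dense random couplings are compared with their annealed versions in [4, 5, 14]. On random regular graphs, the annealed Ising model is treated in [7], and exponentially slow mixing of the Potts model is proved in [11].

### *Main contribution of the article*

We prove three results.

- **All graphs (Theorem 4.1).** Among all systems with pair interactions of a given strength, the Curie–Weiss model has the largest exponential rate of relaxation. The theorem extends the spectral Dobrushin condition to all temperatures, with the optimal exponent. No assumption on degrees, signs or fields is made.
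- **An Arrhenius law (Theorem 4.3).** For the Potts model on any graphs of diverging degree, the exponent equals the depth of the mean-field landscape.
- **The Potts barrier (Theorems 3.1 and 4.4).** In zero field this depth never exceeds Lee's barrier, on either side of $\beta_3$. Equality holds on regular expanders, however slowly the degree diverges.

### *Other studies and methods*

Our proof of Theorem 4.1 conditions two nearly stationary measures on the same spins until they meet. Nearly stationary measures are used in [22] and, for the Potts model in the uniqueness regime, in [3]. Successive conditioning is a localization scheme in the sense of [9]. Lemma 5.3 adapts the recursions of Weitz [25] and Gamarnik and Katz [26] to such measures, and the pinned spins are drawn from Chernoff's tilted distribution [10].

The notion of depth comes from simulated annealing [16]. The low-rank discretization in Section 8 follows the static mean-field theory of [1, 8, 17].

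## 2. Model

### 2.1. Spin Systems with Pair Interactions

Let $V=\{1,\dots,N\}$ with $N\ge2$, and let $S=\{1,\dots,q\}$ with $q\ge2$. Given real functions $\phi_{ij}(k,l)=\phi_{ji}(l,k)$ and $h_i(k)$, consider the measure on $S^V$ given by
$$\mu(\sigma)=\frac1Z\exp\Big\{\sum_{i<j}\phi_{ij}(\sigma_i,\sigma_j)+\sum_ih_i(\sigma_i)\Big\}.\tag{2.1}$$
Its *strength matrix* $J$ has zero diagonal and entries
$$J_{ij}=\tfrac14\max_{k,k',l,l'}\big[\phi_{ij}(k,l)-\phi_{ij}(k',l)-\phi_{ij}(k,l')+\phi_{ij}(k',l')\big].$$
For an Ising interaction $\pm J_{ij}\sigma_i\sigma_j$ with spins $\pm1$, this is the absolute value of the coupling. We write $\rho(J)$ for the spectral radius.

### 2.2. Heat-bath Glauber Dynamics

Each spin is resampled at rate one from its conditional law $\mu_i$ given the other spins. The Dirichlet form is
$$\mathcal D_\mu(g)=\sum_i\mu[\operatorname{Var}_{\mu_i}g].$$
Let $\lambda$ be the spectral gap and let $T_{\rm rel}=1/\lambda$. For bounded fields and bounded row sums of $J$, the mixing time differs from $T_{\rm rel}$ by a factor $O(N)$.

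If $\varphi$ is an eigenfunction for $\lambda$, then $\mathcal D_\mu(\varphi_+)\le\mathcal D_\mu(\varphi_+,\varphi)=\lambda\mu[\varphi_+^2]$, and likewise for $\varphi_-$. Hence there are $g,g'\ge0$ with
$$gg'=0,\qquad\mu[g^2]=\mu[g'^2]=1,\qquad\mathcal D_\mu(g)\le\lambda,\qquad\mathcal D_\mu(g')\le\lambda.\tag{2.2}$$

### 2.3. Potts Model and Mean-field Free Energy

Call a matrix $A$ *admissible* if it is symmetric and nonnegative, with zero diagonal and row sums at most $1$. The zero-field Potts model is (2.1) with $\phi_{ij}(k,l)=\beta A_{ij}\mathbf 1(k=l)$ and $h=0$. Its strength matrix is $\beta A/2$.

A sequence $A=A_N$ satisfies the *mean-field condition* [1] if $\operatorname{tr}A^2=o(N)$. This holds when $A$ is the adjacency matrix of a graph of maximum degree $d\to\infty$, divided by $d$.

Let $\Xi\subset\mathbb R^q$ be the probability simplex, and let $\mathcal S(y)=\sum_ky(k)\log y(k)$. For $x=(x_i)\in\Xi^N$, put
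$$\mathcal S(x)=\sum_i\mathcal S(x_i),\qquad E(x)=\frac\beta2\sum_{i,j}A_{ij}\,x_i\cdot x_j,\qquad F_A=\mathcal S-E.$$
We identify configurations with the extreme points of $\Xi^N$, so that $\mu(\sigma)=e^{E(\sigma)}/Z$. The potential of the Curie–Weiss–Potts model is $f(y)=\mathcal S(y)-\frac\beta2|y|^2$, which is $\beta F_\beta$ in the notation of [20].

For a continuous function $F$, the height $\mathfrak H_F(x,y)$ is the infimum of $\max F$ over continuous paths from $x$ to $y$. The *depth* of $F$ is
$$\Delta(F)=\sup_{x,y}\big[\mathfrak H_F(x,y)-\max\{F(x),F(y)\}\big].$$
Finally, let $I(m)=\int_0^m\operatorname{artanh}s\,ds$. The Curie–Weiss barrier is
$$\Gamma(b)=\max_{0\le m\le1}\Big\{\frac b2m^2-I(m)\Big\},$$
and we denote the maximizer by $m_b$. Note that $\Gamma(b)=0$ exactly when $b\le1$.

## 3. Main Result for Energy Landscape

### 3.1. Landscape on the Complete Graph

Let $q\ge3$. Put $\ell(r)=(r,\frac{1-r}{q-1},\dots,\frac{1-r}{q-1})$ and $\mathbf p=\ell(1/q)$. We use the following facts from [20, Theorems 3.4–3.6 and Section 6]. There are critical values
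$$\beta_1<\beta_2=\frac{2(q-1)}{q-2}\log(q-1)<\beta_3\le q$$
with these properties.

**(L1)** If $\beta\le\beta_1$, then $f\circ\ell$ increases on $[1/q,1]$. If $\beta_1<\beta\le q$, it increases up to a point $\mathbf v_1$, decreases down to a point $\mathbf u_1$, and then increases. Here $\mathbf v_1=\mathbf p$ when $\beta=q$. If $\beta>q$, then $\mathbf u_1$ is its only critical point in $(1/q,1)$. For $\beta\ge\beta_2$, the point $\mathbf u_1$ is a global minimizer of $f$.

**(L2)** For $\beta\ge\beta_3$, let $\mathbf u_2$ be the critical point of the form $(\frac w2,\frac w2,\frac{1-w}{q-2},\dots,\frac{1-w}{q-2})$ with the largest $w$, and denote this value by $w_2$. (For $q=3$ this point belongs to the family called $\mathcal V_1$ in [20].) The points $\mathbf u_1$ and $\mathbf u_2$ are continuous in $\beta\ge\beta_3$ and smooth in $\beta>\beta_3$. We have $w_2>2/q$ for $\beta>\beta_3$, and $f(\mathbf u_2)=f(\mathbf v_1)$ at $\beta=\beta_3$.

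**(L3)** Define
$$\theta(\beta)=\begin{cases}0&\beta\le\beta_1,\\ f(\mathbf v_1)-f(\mathbf u_1)&\beta_1<\beta\le\beta_3,\\ f(\mathbf u_2)-f(\mathbf u_1)&\beta\ge\beta_3.\end{cases}$$
For $\beta>\beta_1$, every path from $\mathbf u_1$ to a different permutation of $\mathbf u_1$ reaches the level $f(\mathbf u_1)+\theta(\beta)$.

### 3.2. Landscape on General Graphs

**Theorem 3.1.** *Let $q\ge3$ and $\beta>0$. For every $N$ and every admissible $A$,*
$$\Delta(F_A)\le N\theta(\beta).$$
*Equality holds if all row sums of $A$ equal $1$ and its second largest eigenvalue is at most $2/\beta$.*

The proof is given in Section 7.

## 4. Main Result for Metastability

### 4.1. General Spin Systems

Define the zero-field mean-field free energy of $J$ by
$$\Phi(J)=\max_{m\in[0,1]^N}\Big\{\frac12\langle m,Jm\rangle-\sum_iI(m_i)\Big\}.$$
Since $\langle m,Jm\rangle\le\rho(J)|m|^2$, we have $\Phi(J)\le N\Gamma(\rho(J))$.

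**Theorem 4.1.** *For $q\ge2$ and $K\ge1$ there is $C=C(q,K)$ with the following property. If the row sums of $J$ are at most $K$, then for all external fields,*
$$\log T_{\rm rel}\le\Phi(J)+C\sqrt{N\log N}\le N\Gamma(\rho(J))+C\sqrt{N\log N}.$$

The proof occupies Sections 5 and 6.

**Corollary 4.2.** *Fix $q\ge2$, $b>0$ and $K\ge\max\{b,1\}$. Let $T_N^*$ be the supremum of $T_{\rm rel}$ over all measures (2.1) with $\rho(J)\le b$ and row sums of $J$ at most $K$. Then $N^{-1}\log T_N^*\to\Gamma(b)$.*

*Proof.* The upper bound is Theorem 4.1. For $q=2$, take the Curie–Weiss model with coupling $b/N$ and the test function $\mathbf 1(\sum_i\sigma_i>0)$. Stirling's formula gives $T_{\rm rel}\ge e^{N\Gamma(b)-O(\log N)}$. For $q\ge3$, take the Potts model on the complete graph with coupling $2b/N$, and let the fields of the spins $3,\dots,q$ tend to $-\infty$. The same lower bound results. ∎

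Thus, for Potts models with admissible $A$ and arbitrary fields, the largest exponent is exactly $\Gamma(\beta/2)$.

### 4.2. Potts Model without External Field

**Theorem 4.3.** *Fix $q\ge2$ and $\beta>0$. For admissible matrices satisfying the mean-field condition, the zero-field Potts model satisfies*
$$\log T_{\rm rel}=\Delta(F_A)+o(N).$$

The proof is given in Section 8. Together with Theorem 3.1, it yields the following.

**Theorem 4.4.** *Fix $q\ge3$ and $\beta>0$. For admissible matrices satisfying the mean-field condition, the zero-field Potts model satisfies*
$$\limsup_{N\to\infty}\frac1N\log T_{\rm rel}\le\theta(\beta).$$
*If the row sums equal $1$ and the second largest eigenvalue is at most $2/\beta$, then $N^{-1}\log T_{\rm rel}\to\theta(\beta)$.*

In particular, the exponent of the complete graph, with its change of gate at $\beta_3$, is shared by every sequence of Ramanujan graphs of diverging degree.

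*Remark 4.5.* We do not know whether the first assertion of Theorem 4.4 holds for $q\ge3$ without the mean-field condition. On graphs of bounded degree, Theorem 4.1 gives $\Gamma(\beta/2)$ in place of $\theta(\beta)$. Both constants equal $\beta/4-\log2+o(1)$ as $\beta\to\infty$. Our results concern exponents and do not give Eyring–Kramers prefactors.

## 5. Preliminary Analysis on Nearly Stationary Measures

In this section and the next, the row sums of $J$ are at most $K$, and constants depend only on $q$ and $K$. Moving one-body terms into the fields, we may assume $\phi_{ij}(1,\cdot)=\phi_{ij}(\cdot,1)=0$. Then $|\phi_{ij}|\le4J_{ij}$.

### 5.1. One-site Estimate

For positive probability vectors on $S$, put $d(a,a')=\frac14\operatorname{osc}\log(a'/a)$. We write $D$ for relative entropy.

**Lemma 5.1.** *If $d(a,a')\le d$, then $\|a-a'\|_{\rm TV}\le\tanh d$. Moreover, there is a probability vector $r$ with*
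$$D(r\|a)=D(r\|a')\le\log\cosh d,\qquad|\log(r/a)|\le4d,\qquad|\log(r/a')|\le4d.$$

*Proof.* The log-odds of any nontrivial event under $a$ and under $a'$ differ by at most $4d$. This gives the first claim.

Let $X=\log(a'/a)$ and $\Lambda(s)=\log a[e^{sX}]$, and let $r_s\propto ae^{sX}$. Then $\Lambda'(s)=r_s[X]$ and $d(r_s,r_{s'})\le|s-s'|d$. By the first claim,
$$|\Lambda'(s)-\Lambda'(s')|\le4d\tanh(|s-s'|d).$$
Since $\Lambda(0)=\Lambda(1)=0$, some $s\in(0,1)$ has $\Lambda'(s)=0$. For $r=r_s$, both relative entropies equal
$$-\Lambda(s)=s(1-s)\int_0^1\big[\Lambda'(s+(1-s)t)-\Lambda'(s-st)\big]dt\le4s(1-s)\log\cosh d\le\log\cosh d.$$
The pointwise bounds hold because each logarithm takes both signs, or vanishes, and has oscillation at most $4d$. ∎

### 5.2. Defect of Stationarity

For $U\subset V$, let $\mathcal G(U)$ be the set of measures on $S^U$ with the pair interactions $(\phi_{ij})_{i,j\in U}$ and arbitrary fields. For $\mu\in\mathcal G(U)$ and a probability measure $\nu$ on $S^U$, define
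$$\mathcal I(\nu|\mu)=\mathcal D_\mu\big(\sqrt{d\nu/d\mu}\big).$$
A superscript $\tau$ denotes conditioning on a partial configuration $\tau$.

**Lemma 5.2.** *The following hold.*

1. *Summing over the configurations $\tau$ on a fixed subset of $U$ with $\nu(\tau)>0$, we have $\sum_\tau\nu(\tau)\mathcal I(\nu^\tau|\mu^\tau)\le\mathcal I(\nu|\mu)$. The same holds for any family of disjoint cylinders.*
2. *If $\tilde\nu\propto e^X\nu$ and $\tilde\mu\propto e^X\mu$, then $\mathcal I(\tilde\nu|\tilde\mu)\le e^{\operatorname{osc}X}\mathcal I(\nu|\mu)$.*
3. *For $i\in U$, we have $\sum_\sigma|\nu(\sigma)-\nu(\sigma_{U\setminus i})\mu_i(\sigma_i|\sigma_{U\setminus i})|\le3\sqrt{\mathcal I(\nu|\mu)}$.*

*Proof.* Let $g^2=d\nu/d\mu$. For (1), note that $\nu(\tau)\mathcal I(\nu^\tau|\mu^\tau)=\sum_j\mu[\mathbf 1_\tau\operatorname{Var}_{\mu_j}g]$, where $j$ runs over the sites not fixed by $\tau$.

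For (2), a conditional variance is the least mean square deviation from a constant. Hence the $j$-th term of $\mathcal I(\tilde\nu|\tilde\mu)$ is at most $\mu[e^X(g-\mu_jg)^2]/\nu[e^X]$.

For (3), let $\sigma\sim\mu$, and obtain $\sigma'$ by resampling site $i$. The left side is at most $\mathbb E|g(\sigma)^2-g(\sigma')^2|$. By the Cauchy–Schwarz inequality, this is at most $(8\mu[\operatorname{Var}_{\mu_i}g])^{1/2}$. ∎

### 5.3. Comparison of Marginals

Call $(\nu,\nu')$ an *$\eta$-pair on $U$* if some $\mu\in\mathcal G(U)$ satisfies both $\mathcal I(\nu|\mu)\le\eta^2$ and $\mathcal I(\nu'|\mu)\le\eta^2$. Let $\Theta_i(U,\eta)$ be the supremum, over such pairs, of the total variation distance between the two marginals at $i$. Put
$$\kappa=e^{-8K}/(2q),\qquad M=3e^{8K}/\kappa.$$

**Lemma 5.3.** *Let $(\nu,\nu')$ be an $\eta$-pair on $U$ with $\eta\le1/M$, and let $i\in U$. There are positive probability vectors $a$ and $a'$, within total variation distance $M\eta$ of the respective marginals at $i$, such that*
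$$d(a,a')\le\sum_{j\in U\setminus i}J_{ij}\,\Theta_j(U\setminus i,M\eta).$$

*Proof.* Let $\mu$ be the associated measure, and let $k_0$ maximize its field $h_i$. For $\xi\in S^{U\setminus i}$, put
$$W_k(\xi)=\sum_{j\in U\setminus i}\phi_{ij}(k,\xi_j),\qquad\psi_k(\xi)=\frac{\mu_i(k|\xi)}{\mu_i(k_0|\xi)}=e^{h_i(k)-h_i(k_0)+W_k(\xi)-W_{k_0}(\xi)}.$$
Since $\psi_k\le e^{8K}$, we have $\mu_i(k_0|\xi)\ge2\kappa$. Lemma 5.2(3) then gives $\nu(\sigma_i=k_0)\ge2\kappa-3\eta\ge\kappa$.

Let $\nu^\circ$ and $\mu^\circ$ be $\nu$ and $\mu$ conditioned on $\sigma_i=k_0$. Define $a(k)\propto\nu^\circ[\psi_k]$, and define $a'$ from $\nu'$ in the same way. With $e(\xi,k)=\nu(\xi,k)-\nu(\xi)\mu_i(k|\xi)$, we have
$$\nu(\xi,k)-\psi_k(\xi)\nu(\xi,k_0)=e(\xi,k)-\psi_k(\xi)e(\xi,k_0).$$
The absolute values of these terms sum to at most $3\eta(1+1/(2\kappa))\le3\eta/\kappa$. After normalization, $a$ is therefore within total variation distance $3\eta/\kappa\le M\eta$ of the marginal of $\nu$. The same applies to $a'$.

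Fix $k,l\in S$. For $s\in[0,1]$, tilt $\nu^\circ$, $\nu'^\circ$ and $\mu^\circ$ by the exponential of
$$X_s=sW_k+(1-s)W_l-W_{k_0},$$
obtaining $\nu_s$, $\nu_s'$ and $\mu^{(s)}$. Since $X_s$ is a sum of one-body terms, $\mu^{(s)}\in\mathcal G(U\setminus i)$. By Lemma 5.2(1) and (2), both defects are at most $e^{16K}\eta^2/\kappa\le(M\eta)^2$. Thus $(\nu_s,\nu_s')$ is an $M\eta$-pair on $U\setminus i$.

The field $h_i$ cancels in the cross ratio, so
$$\log\frac{a(k)a'(l)}{a(l)a'(k)}=\int_0^1(\nu_s-\nu'_s)[W_k-W_l]\,ds.$$
The term of $W_k-W_l$ depending on $\xi_j$ has oscillation at most $4J_{ij}$. The integrand is therefore at most $4\sum_jJ_{ij}\Theta_j(U\setminus i,M\eta)$. ∎

For $\alpha\in(0,1]$, define
$$\Phi_\alpha(U)=\max_{m\in[0,1]^U}\Big\{\frac12\langle m,Jm\rangle+\alpha\sum_{i\in U}m_i-\sum_{i\in U}I(m_i)\Big\},$$
and fix a maximizer $m^U$. Since $\max_{0\le m\le1}\{ym-I(m)\}=\log\cosh y$ for $y\ge0$, adding one site $i\notin U$ gives
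$$\Phi_\alpha(U\cup\{i\})\ge\Phi_\alpha(U)+\log\cosh\Big(\sum_{j\in U}J_{ij}m_j^U\Big).\tag{5.1}$$

**Proposition 5.4.** *There is a constant $C$ such that $\Theta_i(U,\eta)\le m_i^U$ for all $i\in U\subset V$ and all $\eta\le\eta(\alpha):=\exp\{-C\alpha^{-1}\log(2/\alpha)\}$.*

*Proof.* Write $m=m^U$. Optimizing in one coordinate gives $m_i=\tanh\delta_i$, where $\delta_i=\alpha+\sum_{j\in U}J_{ij}m_j\in[\alpha,K+1]$. Set
$$\gamma=\frac\alpha{2K+2},\qquad s_n=\max\Big\{1,\frac2\alpha(1-\gamma)^n\Big\},\qquad\eta_n=\frac{\alpha M^{-n-1}}{4\cosh^2(K+1)}.$$
We claim that $\Theta_i(U',\eta_n)\le s_nm_i$ for all $i\in U'\subset U$. For $n=0$ this holds because $s_0m_i\ge1$.

Assume the claim for $n$, and put $y=\sum_{j\in U'\setminus i}J_{ij}\Theta_j(U'\setminus i,\eta_n)$. Then $y\le K$ and $y\le s_n(\delta_i-\alpha)$. Lemmas 5.1 and 5.3 give
$$\Theta_i(U',\eta_{n+1})\le\tanh y+2\eta_n\le\tanh(y+\alpha/2)\le\tanh\big(s_n(1-\gamma)\delta_i\big)\le s_{n+1}m_i.$$
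The last step uses the concavity of $\tanh$. This proves the claim. Finally, $s_n=1$ once $n\ge\gamma^{-1}\log(2/\alpha)$. ∎

## 6. Proof of Theorem 4.1

Take $g,g'$ from (2.2), and put $\nu=g^2\mu$ and $\nu'=g'^2\mu$. These measures have disjoint supports and defects at most $\lambda$. Set
$$\alpha=\sqrt{N^{-1}\log N},\qquad\eta=\min\big\{\eta(\alpha)/M,\ (8N^2Me^{4K})^{-1}\big\}.$$
Let $U_i=\{i+1,\dots,N\}$ and $d_i=\sum_{j>i}J_{ij}m_j^{U_i}\le K$. Telescoping (5.1) gives
$$\sum_{i=1}^N\log\cosh d_i\le\Phi_\alpha(V)\le\Phi(J)+\alpha N.\tag{6.1}$$

*The pinning process.* Call a word $\tau=(\sigma_1,\dots,\sigma_n)$, $0\le n\le N$, *regular* if $\nu(\tau)>0$, $\nu'(\tau)>0$, and both $\mathcal I(\nu^\tau|\mu^\tau)$ and $\mathcal I(\nu'^\tau|\mu^\tau)$ are at most $\eta^2$. No word of length $N$ is regular, because the supports are disjoint.

We grow a random word from the empty one. Suppose the current word $\tau$ has length $i-1$ and is regular. Apply Lemma 5.3 to $(\nu^\tau,\nu'^\tau)$ at site $i$, obtaining $a_i$ and $a_i'$. By Proposition 5.4, $d(a_i,a_i')\le d_i$. Draw $\sigma_i$ from the vector $r_i$ of Lemma 5.1.

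Stop at the first word that is not regular. Let $R$ be the law of this terminal word, and let $T\le N$ be its length.

*The cost of pinning.* The set of spins $k$ with $\nu^\tau(\sigma_i=k)<(1-1/N)a_i(k)$ has $a_i$-measure at most $NM\eta$. Its $r_i$-measure is thus at most $e^{4K}NM\eta$. The same holds for $\nu'$. With probability at least $3/4$, no such spin is ever drawn for either measure.

Next, the sum
$$\sum_{i\le T}\Big[\log\frac{r_i(\sigma_i)}{a_i(\sigma_i)}-D(r_i\|a_i)\Big]$$
is a stopped martingale with variance at most $16K^2N$. It exceeds $12K\sqrt N$ with probability at most $1/9$, and so does its analogue for $a_i'$.

We now use (6.1) and $(1-1/N)^N\ge1/4$. With probability at least $1/2$, the terminal word satisfies
$$\min\{\nu(\tau),\nu'(\tau)\}\ge c\,R(\tau),\qquad c:=\tfrac14\exp\big\{-\Phi(J)-\alpha N-12K\sqrt N\big\}.\tag{6.2}$$

*Conclusion.* A terminal word satisfying (6.2) has positive mass under both measures. Since it is not regular, one of its two defects exceeds $\eta^2$. The terminal words define disjoint cylinders, so Lemma 5.2(1) gives
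$$2\lambda\ge\sum_{\tau\text{ satisfying (6.2)}}\big[\nu(\tau)\mathcal I(\nu^\tau|\mu^\tau)+\nu'(\tau)\mathcal I(\nu'^\tau|\mu^\tau)\big]\ge\tfrac12c\,\eta^2.$$
Both $\alpha N$ and $\log(1/\eta)$ are $O(\sqrt{N\log N})$, and the theorem follows. ∎

## 7. Analysis of Energy Landscape

In this section we prove Theorem 3.1. Write $F=F_A$ and $\theta=\theta(\beta)$, and note that $\|A\|\le1$. The two gates of the complete graph lead to two different arguments.

### 7.1. The Case $\beta\le\beta_3$

For $s\in[0,1)$ and $y\in\Xi$, put $y^s=\mathbf p+s(y-\mathbf p)$.

**Lemma 7.1.** *If $\beta\le\beta_3$, then $f(y^s)-f(y)\le\theta$ for all $y\in\Xi$.*

*Proof.* Up to an additive constant, $f(y^s)-f(y)=\sum_k\chi(y(k))$, where
$$\chi(t)=(st+c)\log(st+c)-t\log t+\tfrac\beta2(1-s^2)t^2,\qquad c=\frac{1-s}q.$$
We have $\chi'(0+)=\infty$ and $\chi'''(t)=t^{-2}-s^3(st+c)^{-2}>0$. Hence a maximizer is interior, and its coordinates solve an equation $\chi'(t)=\text{const}$ that has at most two roots.

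If there are two roots, then $\chi''>0$ at the larger one. By the second-order condition, at most one coordinate equals that root. The maximizer is therefore a permutation of $\ell(r)$ with $r\ge1/q$. Since $\ell(r)^s=\ell(r')$ with $1/q\le r'\le r$, the claim follows from (L1). ∎

Let $x^s=(x_i^s)$. Up to a constant, $E(x)=\frac\beta2\langle x-\mathbf p,A(x-\mathbf p)\rangle$. Hence
$$F(x^s)-F(x)\le\mathcal S(x^s)-\mathcal S(x)+\tfrac\beta2(1-s^2)|x-\mathbf p|^2=\sum_i\big[f(x_i^s)-f(x_i)\big]\le N\theta.$$
Every $x$ is thus joined to $(\mathbf p,\dots,\mathbf p)$ at height at most $F(x)+N\theta$. This gives $\Delta(F)\le N\theta$.

### 7.2. The Two-spin Route for $\beta>\beta_3$

For $0\le t<w<1$, define
$$\psi(t,w)=f\Big(\frac{w+t}2,\frac{w-t}2,\frac{1-w}{q-2},\dots,\frac{1-w}{q-2}\Big).$$
Direct computation gives
$$\partial_t\psi=\operatorname{artanh}\frac tw-\frac{\beta t}2,\qquad\partial_w\psi=\frac12\log\frac{w^2-t^2}4-\log\frac{1-w}{q-2}-\beta\Big(\frac w2-\frac{1-w}{q-2}\Big).$$

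The function $\partial_w\psi(0,\cdot)$ vanishes at $2/q$ and at $w_2>2/q$, and it is positive beyond $w_2$. It is strictly concave on $(0,1/2]$ and strictly convex on $[1/2,1)$. Consequently $w_2>1/2$, and $\partial_w^2\psi(0,w)>0$ for $w>w_2$. The equation $\partial_w\psi(0,w_2)=0$ says that $1/\beta$ is the logarithmic mean of $w_2/2$ and a smaller number, so $\beta w_2>2$.

As $t$ increases, $\partial_w\psi$ decreases and $\partial_w^2\psi$ increases. For $0<t<1$, the function $\partial_w\psi(t,\cdot)$ is therefore strictly increasing on $(\max\{t,w_2\},1)$ and has exactly one zero $\omega(t)$ there. The function $\omega$ is smooth, with $\omega(0+)=w_2$. Put $G(t)=\psi(t,\omega(t))$, so that
$$G'(t)=\operatorname{artanh}\frac t{\omega(t)}-\frac{\beta t}2.$$

**Lemma 7.2.** *We have $\int_0^1(G')_-\,dt\le\theta$. Moreover, the first two coordinates of $\mathbf u_1$ sum to more than $w_2$.*

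*Proof.* A zero of $G'$ gives a critical point $y$ of $f$ with $y(1)>y(2)$ and $y(1)>1/q>y(3)$. At a critical point, $\log y(k)-\beta y(k)$ does not depend on $k$, so the coordinates take at most two values. Hence $y=\ell(r)$ with $r>1/q$. By (L1), $y$ is $\mathbf u_1$ or $\mathbf v_1$, so $G'$ has at most two zeros.

We have $G'<0$ near $0$, because $\beta w_2>2$, and $G'>0$ near $1$. So $G$ decreases up to some $t_*$ and then increases. Therefore
$$\int_0^1(G')_-\,dt=f(\mathbf u_2)-G(t_*)\le f(\mathbf u_2)-\min f=\theta.$$
The point corresponding to $t_*$ is $\mathbf u_1$ or $\mathbf v_1$, and it satisfies $y(1)+y(2)>w_2$. This sum increases along $\ell$, which proves the last claim. ∎

For $x\in\Xi^N$, write $\delta_i=x_i(1)-x_i(2)$ and $w_i=x_i(1)+x_i(2)$. Let
$$X_t=\{x\in\Xi^N:|\delta_i|\le t\text{ for all }i\}.$$
A local minimizer of $F$ on $X_t$ has positive coordinates. Otherwise, moving toward $(\mathbf p,\dots,\mathbf p)$ would lower $F$ with infinite slope.

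**Lemma 7.3.** *Let $0<t<1$, and let $x$ be a local minimizer of $F$ on $X_t$. Then*
$$\sum_i\delta_i\,\partial_{\delta_i}F(x)\ge-Nt\,G'(t)_-.$$

*Proof.* We first show that $\max_iw_i\le\omega(t)$. Let $i$ attain the maximum. We may assume $w_i>\max\{t,w_2\}$. At site $i$, transfer mass evenly between the first two spins and the remaining ones. This variation preserves $\delta_i$, so
$$\frac12\log\big(x_i(1)x_i(2)\big)-\frac1{q-2}\sum_{k\ge3}\log x_i(k)=\beta\sum_jA_{ij}\Big(\frac{w_j}2-\frac{1-w_j}{q-2}\Big).$$
The left side is at least $\frac12\log\frac{w_i^2-t^2}4-\log\frac{1-w_i}{q-2}$. Since $w_i>2/q$, the right side is at most $\beta(\frac{w_i}2-\frac{1-w_i}{q-2})$. Hence $\partial_w\psi(t,w_i)\le0$, which gives $w_i\le\omega(t)$.

Now $\partial_{\delta_i}F=\operatorname{artanh}(\delta_i/w_i)-\frac\beta2(A\delta)_i$ vanishes when $|\delta_i|<t$. When $|\delta_i|=t$, the bounds $w_i\le\omega(t)$ and $|(A\delta)_i|\le t$ give $\delta_i\partial_{\delta_i}F\ge tG'(t)$. ∎

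**Proposition 7.4.** *Let $L>F(x)+N\theta$, and let $\mathcal C$ be the component of $\{F<L\}$ containing $x$. Then $\mathcal C\cap X_0\ne\emptyset$.*

*Proof.* Choose $\zeta>0$ with $F(x)+N\theta+\zeta<L$, and put
$$B(t)=F(x)+\int_t^1\big(NG'(s)_-+\zeta\big)\,ds.$$
By Lemma 7.2, $B(t)<L$. For every $L'<L$, the set $\mathcal C\cap\{F\le L'\}$ is compact. Hence the set of $t\in[0,1]$ for which $\mathcal C\cap X_t\cap\{F\le B(t)\}$ is nonempty is closed.

A minimizer of $F$ on $\mathcal C$ has positive coordinates, so this set contains a point less than $1$. Let $t_0<1$ be its smallest element, and suppose that $t_0>0$.

A minimizer of $F$ on $\mathcal C\cap X_{t_0}$ is a local minimizer on $X_{t_0}$. Multiply all its $\delta_i$ by $1-e/t_0$, keeping the $w_i$ and the other coordinates fixed. For small $e>0$, the new point lies in $\mathcal C\cap X_{t_0-e}$. By Lemma 7.3, its free energy is at most
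$$B(t_0)+NG'(t_0)_-\,e+o(e)\le B(t_0-e).$$
This contradicts the choice of $t_0$. ∎

### 7.3. Reduction to One Dominant Spin

**Lemma 7.5.** *The component $\mathcal C$ in Proposition 7.4 contains a minimizer of $F|_{\mathcal C}$ of the form $(\ell(r_i))_{i\in V}$.*

*Proof.* Consider the map that replaces every $\delta_i$ by $|\delta_i|$. It is continuous and fixes $X_0$. It preserves the entropy, and it does not decrease $E$ because $A\ge0$. The image of $\mathcal C$ is thus a connected subset of $\{F<L\}$, and it meets $\mathcal C$ by Proposition 7.4. So the map sends $\mathcal C$ into itself.

The same holds for every pair of spins. Applying finitely many such maps to a minimizer, we obtain a minimizer $y$ with $y_i(1)\ge\dots\ge y_i(q)$ at every site. It is a local minimizer of $F$.

Work on one connected component of the graph of $A$. Let $L_i^{kl}$ be the logarithmic mean of $y_i(k)$ and $y_i(l)$. The critical point equations read
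$$\beta\big(A(y(k)-y(l))\big)_i=\frac{y_i(k)-y_i(l)}{L_i^{kl}}.\tag{7.1}$$
We claim that, for every real vector $z$ on this component,
$$\beta\langle z,Az\rangle\le\sum_i\frac{z_i^2}{y_i(2)}.\tag{7.2}$$

Let $\delta=y(1)-y(2)$. If $\delta\equiv0$, then (7.2) is the second-order condition in the direction $z_i(\mathbf e_1-\mathbf e_2)$. Otherwise (7.1) forces $\delta>0$ on the whole component. Then the bound $2z_iz_j\le z_i^2\delta_j/\delta_i+z_j^2\delta_i/\delta_j$ gives $\beta\langle z,Az\rangle\le\sum_iz_i^2/L_i^{12}$. Since $L_i^{12}\ge y_i(2)$, this proves (7.2).

Take $z=y(2)-y(q)$. By (7.1) and (7.2),
$$\sum_i\frac{z_i^2}{L_i^{2q}}\le\sum_i\frac{z_i^2}{y_i(2)}.$$
But $L_i^{2q}<y_i(2)$ wherever $z_i>0$. Hence $z=0$. ∎

Put $b=\beta q/(4(q-1))$. In the variable $m=2r-1$,
$$f(\ell(r))=I(m)-\frac b2m^2-hm+\text{const},\qquad h=\frac{(\beta-\beta_2)(q-2)}{4(q-1)}.\tag{7.3}$$

**Lemma 7.6.** *For $\beta\ge\beta_3$, we have $\Gamma(b)\le\theta$.*

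*Proof.* Since $h>0$, the global minimizer $\mathbf u_1$ has $m\ge m_b$. At $\beta=\beta_3$, the point $\mathbf v_1$ maximizes $f$ on the segment from $\mathbf p$ to $\mathbf u_1$. This segment contains the point $m=0$. Comparing $m=0$ with $m=m_b$ in (7.3) gives $\theta\ge\Gamma(b)$.

For $\beta>\beta_3$, we have $\theta'(\beta)=\frac12(|\mathbf u_1|^2-|\mathbf u_2|^2)$. In the coordinates $(t,w)$ of Section 7.2,
$$|y|^2=\frac{t^2+w^2}2+\frac{(1-w)^2}{q-2},$$
which increases in $w\ge2/q$. The point $\mathbf u_1$ has $w>w_2$ by Lemma 7.2, and it has $t\ge m\ge m_b$. Hence $\theta'\ge m_b^2/4$. On the other hand,
$$\frac d{d\beta}\Gamma(b)=\frac{q\,m_b^2}{8(q-1)}\le\frac{3m_b^2}{16}.$$
Integrating from $\beta_3$ completes the proof. ∎

### 7.4. Proof of Theorem 3.1

Let $\beta>\beta_3$ and $x,y\in\Xi^N$, and take $L>\max\{F(x),F(y)\}+N\theta$. By Lemma 7.5, the components of $x$ and $y$ in $\{F<L\}$ contain points $x'$ and $y'$ of the form $(\ell(r_i))$, with $F(x')\le F(x)$ and $F(y')\le F(y)$. Write
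$$F(z)=\sum_if(z_i)+\frac\beta2\langle z,(\mathrm{Id}-A)z\rangle.$$
The second term is convex. By (7.3), $f\circ\ell$ exceeds its convex envelope by at most $\Gamma(b)$. On the segment from $x'$ to $y'$ we therefore have
$$F\le\max\{F(x'),F(y')\}+N\Gamma(b)<L,$$
by Lemma 7.6. Thus $\Delta(F)\le N\theta$. Section 7.1 covers the remaining temperatures.

For the equality, let $\bar x=N^{-1}\sum_ix_i$. The spectral assumption gives
$$F(x)\ge\sum_i\big[\mathcal S(x_i)-|x_i|^2\big]-\Big(\frac\beta2-1\Big)N|\bar x|^2.$$
The function $\mathcal S(y)-|y|^2$ is convex on $\Xi$. Indeed, if $\sum_kz(k)=0$, then $\sum_kz(k)^2/y(k)\ge(\sum_k|z(k)|)^2\ge2|z|^2$. Hence $F(x)\ge Nf(\bar x)$, with equality for constant $x$. Applying (L3) to the path of averages gives $\Delta(F)\ge N\theta$. ∎

## 8. Proof of Theorem 4.3

Fix $\varepsilon\in(0,1)$ and let $N\to\infty$. Constants $C$ depend only on $q$ and $\beta$, whereas $c>0$ may also depend on $\varepsilon$. Write $F=F_A$, $\mathfrak H=\mathfrak H_F$ and $\Delta=\Delta(F)$.

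### 8.1. Decomposition into Cells

Let $\Pi$ project, in each spin coordinate, onto the eigenvectors of $A$ with eigenvalues outside $[-\varepsilon,\varepsilon]$. There are $n_0\le\varepsilon^{-2}\operatorname{tr}A^2=o(N)$ such eigenvectors. For $x,y\in\Xi^N$,
$$|E(x)-E(y)|\le\beta\varepsilon N+\beta\sqrt N\,|\Pi(x-y)|.\tag{8.1}$$
By convexity of $\mathcal S$, on the segment $[x,y]$ the function $F$ exceeds $\max\{F(x),F(y)\}$ by at most the right side of (8.1).

Partition $\Xi^N$ into $e^{o(N)}$ cells whose images under $\Pi$ have diameter at most $\varepsilon^2\sqrt N$. In each cell $Q$ choose a point $y_Q$, and let $x_Q$ minimize
$$\mathcal S(x)+\frac1{2\varepsilon^2}|\Pi(x-y_Q)|^2$$
over $\Xi^N$. Recall that $-N\log q\le\mathcal S\le0$. Comparing $x_Q$ with any $x$ such that $|\Pi(x-y_Q)|\le2\varepsilon^2\sqrt N$ gives
$$|\Pi(x-x_Q)|\le C\varepsilon\sqrt N,\qquad F(x_Q)\le F(x)+C\varepsilon N.\tag{8.2}$$

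Let $\pi_x$ be the product measure with marginals $x$, and let $\pi_Q=\pi_{x_Q}$. Up to a constant at each site, $\log x_Q$ equals $z_Q:=\varepsilon^{-2}\Pi(y_Q-x_Q)$, and $|z_Q|\le C\sqrt N/\varepsilon$. For a configuration $\sigma\in Q$,
$$\log\pi_Q(\sigma)-\mathcal S(x_Q)=\langle z_Q,\sigma-x_Q\rangle=\langle z_Q,\Pi(\sigma-y_Q)\rangle+\varepsilon^2|z_Q|^2\ge-C\varepsilon N.\tag{8.3}$$
Combining this with (8.1) and (8.2), and summing over $\sigma\in Q$, we obtain
$$Z\mu(Q)\le e^{-F(x_Q)+C\varepsilon N}.\tag{8.4}$$

Under any product measure, $E$ has mean equal to its value at the marginals, since $A$ has zero diagonal. Changing one spin changes $E$ by at most $\beta$. Also, $\sum_k\sqrt{x_i(k)}\le\sqrt q$, so the variables $-\log x_i(\sigma_i)$ have uniformly bounded exponential moments under $\pi_x$.

By the inequalities of McDiarmid and Bernstein, outside a set of $\pi_x$-measure $e^{-cN}$ we have $E(\sigma)\ge E(x)-\varepsilon N$ and $\log\pi_x(\sigma)\le\mathcal S(x)+\varepsilon N$. For such $\sigma$,
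$$\pi_x(\sigma)\le Ze^{F(x)+2\varepsilon N}\mu(\sigma).\tag{8.5}$$

### 8.2. Lower Bound

For a configuration $\sigma\in Q$, write $x[\sigma]=x_Q$. For $x\in\Xi^N$, let $\mathcal T_x$ be the set of $\sigma$ satisfying (8.5) and $|\Pi(\sigma-x)|\le\varepsilon^2\sqrt N$. Since $\pi_x[|\Pi(\sigma-x)|^2]\le n_0$, we have $\pi_x(\mathcal T_x)\ge1/2$. Hence
$$Z\mu(\mathcal T_x)\ge\tfrac12e^{-F(x)-2\varepsilon N}.$$

By (8.1) and (8.2), there is a constant $C_1$ such that
$$\mathfrak H(x,x[\sigma])\le F(x)+C_1\varepsilon N\quad\text{for }\sigma\in\mathcal T_x,$$
and such that, for configurations $\sigma,\sigma'$ differing at one site,
$$\mathfrak H(x[\sigma],x[\sigma'])\le\max\{F(x[\sigma]),F(x[\sigma'])\}+C_1\varepsilon N.$$

Take $x,y$ with $H:=\mathfrak H(x,y)>\max\{F(x),F(y)\}+C_1\varepsilon N$, and let $\mathcal B=\{\sigma:\mathfrak H(x,x[\sigma])<H\}$. Then $\mathcal T_x\subset\mathcal B$ and $\mathcal T_y\cap\mathcal B=\emptyset$. Every transition out of $\mathcal B$ has an endpoint $\sigma$ with $F(x[\sigma])\ge H-C_1\varepsilon N$. By (8.4) and reversibility,
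$$Z\mathcal D_\mu(\mathbf 1_{\mathcal B})\le e^{-H+C\varepsilon N}.$$
Since $\operatorname{Var}_\mu\mathbf 1_{\mathcal B}\ge\frac12\min\{\mu(\mathcal T_x),\mu(\mathcal T_y)\}$, optimizing over $x,y$ gives $\log T_{\rm rel}\ge\Delta-C\varepsilon N$. If no such pair exists, the same bound follows from $T_{\rm rel}\ge1/N$.

### 8.3. Upper Bound

*A separating set.* In (2.2), we may assume that $\mathcal B=\{g=0\}$ has measure at least $1/2$. We have $g^2\le e^{CN}$ and $\int_0^\infty\mu(g^2\ge t)\,dt=1$. Hence there is $t>0$ such that $\mathcal A=\{g^2\ge t\}$ satisfies $t\mu(\mathcal A)\ge1/(CN)$.

For an integer $T$, let $\mathcal W$ be the set of configurations at which some single-site change alters $g$ by at least $\sqrt t/T$. Every path of at most $T$ single-site steps from $\mathcal A$ to $\mathcal B$ meets $\mathcal W$. The jump rates are bounded below, so
$$\mu(\mathcal W)\le CT^2\lambda/t\le CNT^2\lambda\,\mu(\mathcal A).\tag{8.6}$$

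We will construct a random path $(\xi_n)_{n\le T}$ from $\mathcal A$ to $\mathcal B$, with $T=e^{o(N)}$, such that for every $n$,
$$\mathbb P(\xi_n\in\mathcal W)\le e^{-cN}+e^{\Delta+C\varepsilon N}\,\frac{\mu(\mathcal W)}{\mu(\mathcal A)}.\tag{8.7}$$
Summing (8.7) over $n$ and using (8.6) then gives $\lambda\ge e^{-\Delta-C\varepsilon N}$.

Choose cells $Q$ and $Q'$ such that $\mu(\mathcal A\cap Q)$ and $\mu(\mathcal B\cap Q')$ are both at least $e^{-\varepsilon N}\mu(\mathcal A)$.

*First stage.* Start from $\sigma\sim\mu(\cdot|\mathcal A\cap Q)$. Give each site an independent uniform label in $\{1,\dots,N\}$. In round $j=1,\dots,N$, scan the sites, and resample those with label $j$ from their marginals under $\pi_Q$. After these $N^2$ steps the configuration has law $\pi_Q$.

At any fixed step, the kernel $P$ from $\sigma$ to the current state $\xi$ is reversible for $\pi_Q$. Moreover, $P(\sigma,\cdot)$ is a product measure whose mean is within distance $O(N^{-1/2})$ of the segment $[\sigma,x_Q]$.

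By (8.1) and (8.2), the conditional mean of $E(\xi)-E(\sigma)$ is at least $-C\varepsilon N$. By (8.3), the conditional mean of $\langle z_Q,\xi-\sigma\rangle$ is at most $C\varepsilon N$. Apply McDiarmid's inequality to both quantities, using $|z_Q|^2\le CN/\varepsilon^2$. With probability at least $1-e^{-cN}$,
$$\mu(\sigma)\pi_Q(\xi)\le e^{C\varepsilon N}\mu(\xi)\pi_Q(\sigma).$$
For such pairs, reversibility gives $\mu(\sigma)P(\sigma,\xi)\le e^{C\varepsilon N}\mu(\xi)P(\xi,\sigma)$. Summing over $\sigma$ and over $\xi\in\mathcal W$ proves (8.7) in this stage.

*Second stage.* By (8.4) and the definition of $\Delta$, some continuous path joins $x_Q$ to $x_{Q'}$ with
$$F\le\Delta-\log\big(Z\mu(\mathcal A)\big)+C\varepsilon N.\tag{8.8}$$
Sample this path at points with consecutive distances at most $1$. Whenever two sampled points lie in the same cell, delete the points between them. At most two points per cell remain. By (8.1), the polygon through them still satisfies (8.8), with a larger $C$.

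Traverse each segment $[x,x']$ of the polygon in $N$ rounds. In each round, scan the sites. At site $i$, add $(x_i'-x_i)/N$ to the marginal and resample the spin from the new marginal.

At every step the configuration has law $\pi_y$, where $y$ differs from a point of the segment by $O(1/N)$ at each site. Thus $y$ satisfies (8.8) up to an error $O(\log N)$, and (8.5) yields (8.7).

*Third stage.* The configuration now has law $\pi_{Q'}$. Append the time reversal of the first stage for $\mathcal B\cap Q'$. This ends in $\mathcal B$ and satisfies (8.7) by the same argument.

The total length is $e^{o(N)}$, so $\log T_{\rm rel}\le\Delta+C\varepsilon N$ for large $N$. Since $\varepsilon$ is arbitrary, Theorem 4.3 follows. ∎
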